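# A stable bouncing transition between inhomogeneous vacua from diffusive scalar fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diffusive generalization of the Two Measures Theories, in which dark energy and dark matter come from one action. Numerical work on homogeneous solutions has suggested a stiff or bouncing early universe followed by ΛCDM. We classify all flat homogeneous solutions with nonzero diffusion and positive dust density, for arbitrary shear. Each pair of distinct positive vacuum energies is joined by exactly one bouncing history. When dark energy decays and the deceleration parameter later reaches $q_*>0$, hyper-inflation lasts fewer than $\frac13\ln(1+q_*^{-1/2})$ e-folds. We then remove all symmetry and prove that these bounces are nonlinearly stable, with geodesically complete perturbed spacetimes. The late universe is de Sitter along each dust line, but its cosmological constant depends on the line. The past and future vacuum energies can approximate any two positive profiles with disjoint ranges.

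## I. Introduction

The ΛCDM model treats dark energy and dark matter as unrelated fluids, so it cannot explain why their densities are comparable today. One response is to let the two exchange energy by diffusion [1]. Another is to obtain both from a single scalar field with a metric independent volume element, as in the Two Measures Theories [2]. Benisty and Guendelman combined these ideas in one action [3,4].

In [4] they integrated the Friedmann equations of this theory numerically. They found solutions that start with a stiff equation of state, and others that bounce and pass through at most four e-folds of hyper-inflation. They identified ΛCDM as the late-time fixed point and left open whether 60 e-folds can be reached. Later work generalized the action, found asymptotic solutions and fitted the expansion history [5,6]. To our knowledge it concerns homogeneous solutions only. Without its dust, the theory reduces to the bosonic sector of a model of Nojiri [7], for which homogeneous stability and linear perturbations of de Sitter space have been studied [8].

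A fixed point of the Friedmann equations need not survive inhomogeneities. In general relativity, nonlinear future stability is known for vacuum, scalar fields and dust [9–12]. In those theorems the limiting vacuum energy is one number fixed by the action. Here it is a propagating massless field, and it is paired with a ghost. Inhomogeneous evolution through a ghost-driven bounce has been examined numerically in another model [13].

In this paper we replace the numerical picture of [4] by a complete classification (Sec. III) and bound the duration of hyper-inflation (Sec. IV). The main result is the stability of the whole history, from infinite past to infinite future, in the full field equations (Sec. V). It leads to a family of end states that the homogeneous equations cannot show (Sec. VI).

## II. The diffusive action and its field equations

With $8\pi G=1$ and signature $(-+++)$, the action of [4] is

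$$
S=\int d^4x\sqrt{-g}\Big[\frac R2-\Lambda(1+\nabla_\mu\chi^\mu)+\frac\sigma2(\chi_\mu+\partial_\mu A)^2\Big],\qquad \Lambda=-\partial_\mu\phi\,\partial^\mu\phi>0 .\tag{1}
$$

We fix the sign and normalization of the $\Lambda$ terms so that the vacuum energy is $+\dot\phi^2$, as in the densities of [4].

The vector equation gives $\chi_\mu=-\partial_\mu A-\partial_\mu\Lambda/\sigma$. In terms of the scalar $\chi=-A-\Lambda/2\sigma$, the matter Lagrangian becomes $\partial_\mu\chi\,\partial^\mu\Lambda-\Lambda$. Thus $\sigma$ drops out, and everything below holds for all $\sigma\ne0$.

Define $r=-2(1+\Box\chi)$. The variations with respect to $\chi$, $\phi$ and the metric give

$$
\Box\Lambda=0,\qquad \Box\chi=-1-\frac r2,\qquad \nabla^\mu(r\,\partial_\mu\phi)=0,\tag{2}
$$

$$
R_{\mu\nu}=\Lambda g_{\mu\nu}+r\Big(\partial_\mu\phi\,\partial_\nu\phi+\frac\Lambda2g_{\mu\nu}\Big)-\partial_\mu\Lambda\,\partial_\nu\chi-\partial_\nu\Lambda\,\partial_\mu\chi .\tag{3}
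$$

The term with $r$ is dust of density $\rho_d=r\Lambda$, flowing orthogonally to the level sets of $\phi$. We assume $r>0$ throughout.

## III. Homogeneous solutions of the theory

### A. The vacuum energy as a clock

Consider a Bianchi I metric with volume $V=a^3$ and mean Hubble rate $H=\dot a/a$. Its shear is proportional to $1/V$, and flat FLRW is the case without shear. Equations (2) and (3) give

$$
\dot\Lambda=\frac{C_2}{V},\qquad \rho_d=\frac{C_3\sqrt\Lambda}{V},\qquad \frac{d}{dt}(V\dot\chi)=V+\frac{C_3}{2\sqrt\Lambda},\tag{4}
$$

$$
3H^2=\Lambda+\frac{C_3\sqrt\Lambda-C_2\dot\chi}{V}+\frac{\Sigma^2}{V^2},\qquad \ddot V=3\Lambda V+\frac32C_3\sqrt\Lambda .\tag{5}
$$

Here $\Sigma$ is the shear constant, and $C_2$ and $C_3>0$ are the constants of [4]. The sign of $C_3$ in the equation for $\chi$ is fixed by the Bianchi identity. It agrees with the dynamical system of [4], though not with the integrated formula given there.

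Let $C_2\neq0$. The Friedmann equation then determines $\dot\chi$, and its derivative reproduces the last equation in (4). Since $\Lambda$ is monotonic, it can serve as time. With $V=|C_2|e^u$, $\mu=C_3/|C_2|$ and a prime for $d/d\Lambda$, the whole system reduces to

$$
u''=f(\Lambda,u)\equiv3\Lambda e^{2u}+\frac32\mu\sqrt\Lambda\,e^u,\qquad |dt|=e^u|d\Lambda|,\qquad 3H=\operatorname{sgn}(C_2)\,u'e^{-u}.\tag{6}
$$

The shear does not appear. Also $u$ is strictly convex, so there is at most one bounce and never a recollapse.

We use two facts from the theory of boundary blow-up of Keller and Osserman [14].

*Comparison.* Since $f$ increases with $u$, the difference of two solutions is strictly convex wherever it is positive. In particular, it has no positive interior maximum.

*Blow-up bound.* Suppose $u$ increases from the value $u_0$ along an interval of length $l$, in either direction, and $\Lambda\ge\Lambda_m>0$ there. Then $u'^2\ge3\Lambda_m(e^{2u}-e^{2u_0})$, and integration gives

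$$
l\le\frac{\pi e^{-u_0}}{2\sqrt{3\Lambda_m}} .\tag{7}
$$

Applied to $(\Lambda/2,\Lambda)$, this shows that a solution with $u'(\Lambda)<0$ which extends to $\Lambda/2$ obeys

$$
e^{2u(\Lambda)}\le\frac{2\pi^2}{3\Lambda^3}.\tag{8}
$$

### B. Asymptotic solutions

Let $(\Lambda_1,\Lambda_2)\subset(0,\infty)$ be the maximal interval of a solution.

**A finite positive end $\Lambda_*$.** By convexity $u\to+\infty$ there, since otherwise the solution would extend. Then $d(u'^2)/du=6\Lambda_*e^{2u}(1+o(1))$, so

$$
3H^2\to\Lambda_*,\qquad e^{-u}\sim\sqrt{3\Lambda_*}\,|\Lambda-\Lambda_*| .\tag{9}
$$

The proper time diverges. This is a *de Sitter* end, the late stage of ΛCDM or its time reverse.

**The end $\Lambda_2=\infty$.** By (7), $u'<0$ everywhere, so $u'\to-\beta\le0$. If $\beta>0$, then $V\propto|t-t_0|$ asymptotically, with $t_0$ finite. This is the *stiff* end. We call $\beta=0$ the *critical* end.

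**The end $\Lambda_1=0$.** If $u$ stays bounded, so does $u'$, and $\Lambda=0$ is reached at finite time and volume. From $R=4\Lambda+\rho_d+2\dot\Lambda\dot\chi$ we get

$$
\dot R=\frac{3C_2C_3}{2V^2\sqrt\Lambda}+O(1),
$$

which diverges. We call this singularity a *wall*. Otherwise $u\to+\infty$, and we call the end *coasting*.

It remains to find the critical and coasting behavior. Put $u_A=\ln A-\frac52\ln\Lambda$ in the first case and $u_A=\ln A-\frac32\ln\Lambda$ in the second. At the relevant end, $\Lambda^2[f(\Lambda,u_A)-u_A'']$ tends to $\frac32\mu A-\frac52$ or to $3A^2-\frac32$. These limits vanish at $A_*=5/3\mu$ and $A_*=1/\sqrt2$ respectively.

Set $d=u-u_A$ if $A>A_*$, and $d=u_A-u$ if $A<A_*$. Near the end, $d''\ge c/\Lambda^2$ wherever $d>0$, for some $0<c<\frac12$. Hence $d$ has no positive local maximum, and near the end either $d\le0$ throughout or $d>0$ throughout. The second option is impossible in both cases:

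- At a critical end $d'\to0$. So $d'\le-c/\Lambda$, which forces $d\to-\infty$.
- At a coasting end, two integrations give $d\ge c\ln(1/\Lambda)-\text{const}$. For $A>A_*$ this contradicts (8). For $A<A_*$ it gives $f=O(\Lambda^{2c-2})$, so $u$ would be bounded.

Letting $A\to A_*$, we obtain

$$
\text{critical:}\quad e^u\sim\frac{5}{3\mu}\Lambda^{-5/2},\quad a\propto|t-t_0|^{5/9};\qquad
\text{coasting:}\quad e^u\sim\frac{\Lambda^{-3/2}}{\sqrt2},\quad a\propto|t|.\tag{10}
$$

An expansion law $a\propto t$ was also noticed in [5].

### C. Thresholds and the uniqueness of the bounce

Fix $\Lambda_0$ and $u(\Lambda_0)=u_0$, and vary the slope $\nu=u'(\Lambda_0)$. By comparison, two such solutions separate at least linearly on both sides of $\Lambda_0$. The types of end are therefore ordered by $\nu$. By (10) and the condition $\beta=0$, at most one slope is critical and at most one is coasting.

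Each of the other four types occurs on a nonempty open set of slopes:

- The upper end is de Sitter exactly when $u'>0$ somewhere. This holds for $\nu>0$.
- The upper end is stiff exactly when, at some $\tilde\Lambda$, we have $u'=-2\beta_0<0$ and $\int_{\tilde\Lambda}^\infty f\big(\Lambda,u(\tilde\Lambda)-\beta_0(\Lambda-\tilde\Lambda)\big)d\Lambda<\beta_0$. This condition keeps $u'<-\beta_0$. It holds at large $\tilde\Lambda$ on every stiff solution, and at $\Lambda_0$ when $-\nu$ is large.
- The lower end is de Sitter exactly when (8) fails at some point with $u'<0$. This happens when $-\nu$ is large, because $u\ge u_0+|\nu|(\Lambda_0-\Lambda)$ for $\Lambda<\Lambda_0$.
- Reaching a wall is an open condition, since $f$ and $\partial_uf$ are continuous up to $\Lambda=0$. It happens for $\nu>\Lambda_0f(\Lambda_0,u_0)$.

Since the real line is connected, each end has exactly one threshold slope.

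We call a solution with two de Sitter ends a *complete bounce*. Given $0<\Lambda_1<\Lambda_2<\infty$, let $u_j$ solve (6) with the value $j$ at both ends. It exists as the minimizer of the convex functional

$$
\int\Big[\frac12u'^2+\frac32\Lambda e^{2u}+\frac32\mu\sqrt\Lambda\,e^u\Big]d\Lambda .
$$

The $u_j$ increase with $j$ by comparison, and (7) bounds them on compact subintervals. Their limit solves (6) and diverges at both ends. If two solutions diverge at the same two ends, their difference tends to zero there by (9), so it vanishes by comparison. We have proved the following.

> **Result 1.** Let $C_2\ne0$ and $C_3>0$, with arbitrary shear. For each $(\Lambda_0,u_0)$ there are thresholds $\nu_1,\nu_2$ such that the ends of the solution are:
>
> | | $\nu$ below threshold | at threshold | above threshold |
> |---|---|---|---|
> | lower end (threshold $\nu_1$) | de Sitter | $a\propto\lvert t\rvert$ | wall |
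> | upper end (threshold $\nu_2$) | $a\propto\lvert t-t_0\rvert^{1/3}$ | $a\propto\lvert t-t_0\rvert^{5/9}$ | de Sitter |
>
> For every $0<\Lambda_1<\Lambda_2<\infty$, Eq. (6) has exactly one complete bounce joining these two vacuum energies.

For $C_2<0$ the upper end is the past and the lower end is the future. For $C_2>0$ they are exchanged. The stiff and bouncing histories of [4] are thus the two generic pasts for $C_2<0$. The final transition to ΛCDM, however, is not universal: an open set of solutions ends on the wall.

## IV. The duration of hyper-inflation

Take a complete bounce with $C_2<0$, the case of decaying dark energy considered in [4]. After the bounce $v=-u'$ is positive, and we use $u$ as time. Define

$$
Y=3\Lambda e^{2u},\qquad Z=3\mu\sqrt\Lambda\,e^u=rY,\qquad k=\frac{Y+Z/2}{v^2},\qquad \lambda=\frac1{\Lambda v}.
$$

The deceleration parameter is $q=2-3k$, so hyper-inflation ($q<-1$) means $k>1$. Equation (6) gives

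$$
\frac{d\lambda}{du}=\lambda(\lambda-k),\qquad \frac{d\ln r}{du}=\frac\lambda2-1,\qquad
v^2\frac{dk}{du}=Y(2-\lambda-2k)+\frac Z2\Big(1-\frac\lambda2-2k\Big).\tag{11}
$$

At the bounce $k=\infty$, and $dk/du<0$ whenever $k=1$. So hyper-inflation starts at the bounce and cannot restart once it ends.

At the de Sitter end $\lambda\to0$. If $\lambda\ge1$ at some time after hyper-inflation, (11) would keep it so forever. Hence $\lambda<1$, and $r$ decreases after hyper-inflation.

Let $\xi$ be the volume divided by its value at the bounce. Since $\Lambda$ was larger at earlier times,

$$
v^2=2\int f\,du>Y(1-\xi^{-2})+Z(1-\xi^{-1}).\tag{12}
$$

For $k\ge1$ this gives $r\xi^2-2r\xi-2<0$. For $k\ge\frac23$ it gives $\frac12-\frac2\xi<\frac3r$. Therefore

$$
q\le-1\ \Rightarrow\ \xi<1+\sqrt{1+2/r},\qquad\qquad q\le0,\ r>6\ \Rightarrow\ \xi<\frac{4r}{r-6}.\tag{13}
$$

Now suppose that $q$ later reaches a value $q_*>0$. By (11), the region $\lambda\ge\frac23$, $k\le\frac23$ is forward invariant. The solution cannot enter it, because $\lambda\to0$. At the first time with $q=q_*$ we therefore have $\lambda<\frac23$, and also $dk/du\le0$. The last equation in (11) then yields

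$$
0>q_*-\frac r2(1-q_*).
$$

So $q_*<1$ and $r>2q_*/(1-q_*)$. Since $r$ was larger at the end of hyper-inflation, we can use this bound in (13).

> **Result 2.** In a complete bounce with $C_2<0$ that later reaches $q=q_*>0$, the number of e-folds of hyper-inflation after the bounce satisfies
> $$N<\tfrac13\ln\big(1+q_*^{-1/2}\big).$$
> If $\rho_d/\Lambda=r_*>6$ at some time after hyper-inflation, then $N<\frac13\ln(1+\sqrt{1+2/r_*})$. In that case all accelerated expansion before that time lies within $\frac13\ln\frac{4r_*}{r_*-6}$ e-folds of the bounce.

For example, $q_*=0.4$ gives $N<0.32$. For a long matter era the last two bounds tend to $\frac13\ln2\approx0.23$ and $\frac13\ln4\approx0.46$. These limits cannot be lowered, since (12) becomes an equality as the diffusion is switched off. Sixty e-folds of hyper-inflation followed by a matter era are impossible in these solutions.

## V. ΛCDM as a fixed point without symmetry

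### A. The equations in the dust frame

We now take arbitrary smooth data on a level set $\phi=0$ with the topology of the torus $\mathbb T^3$. The Appendix shows that they have a unique local development.

If $\Lambda$ tends to a function of position, the limiting Hubble rate also depends on position, and the metric cannot be compared with one de Sitter space. We avoid this by using the conformal metric $\hat g=\Lambda g$, familiar from mimetic gravity [15]. In this metric $d\phi$ has unit norm, so

$$
\hat g=-d\phi^2+h .
$$

We will find that $\hat g$ has the same limiting Hubble rate everywhere, namely $\alpha=1/\sqrt3$.

Let $e_0=\partial_\phi$, and let $e_I=e_I^i\partial_i$ be an orthonormal frame of $h$, parallel along $e_0$. Write $D$ for the connection of $h$, and define

$$
K_{IJ}=\hat g(\hat\nabla_Ie_0,e_J),\qquad \theta=K_{II},\qquad \Gamma_{IJK}=h(D_Ie_J,e_K),\qquad \psi=\tfrac12\ln\Lambda,
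$$

$$
p=e_0\psi,\qquad b_I=e_I\psi,\qquad z=\Lambda\,e_0\chi,\qquad y_I=\Lambda\,e_I\chi .
$$

The equation $\Box\Lambda=0$ becomes $\hat\Box\psi=0$. The two Ricci tensors are then related by

$$
R_{\mu\nu}=\hat R_{\mu\nu}+2\hat\nabla_\mu\hat\nabla_\nu\psi+2\partial_\mu\psi\,\partial_\nu\psi-2(\hat\nabla\psi)^2\hat g_{\mu\nu}.
$$

The $3+1$ decomposition of (2) and (3) gives

$$
\begin{aligned}
e_0e_I^i&=-K_{IJ}e^i_J,\\
e_0\Gamma_{IJK}&=D_JK_{KI}-D_KK_{JI}-K_{IL}\Gamma_{LJK},\\
e_0K_{IJ}&=-\mathrm{Ric}(h)_{IJ}-2D_Ib_J-(\theta-2p)K_{IJ}+\big(1+\tfrac r2+2|b|^2-2p^2\big)\delta_{IJ}\\
&\qquad-2(b_Ib_J+b_Iy_J+y_Ib_J),\\
e_0p&=D\!\cdot\! b-\theta p,\\
e_0b_I&=e_Ip-K_{IJ}b_J,\\
e_0z&=D\!\cdot\! y-(\theta-4p)z-4\,b\!\cdot\! y+1+\tfrac r2,\\
e_0y_I&=e_Iz-K_{IJ}y_J+2py_I-2zb_I,\\
e_0r&=-(\theta-2p)r .
\end{aligned}\tag{14}
$$

Here $\mathrm{Ric}(h)_{IJ}=e_K\Gamma_{IJK}-e_I\Gamma_{KJK}$ plus terms quadratic in $\Gamma$. The constraints are

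$$
\begin{aligned}
D_JK_{JI}-e_I(\theta-2p)&=2K_{IJ}b_J-2(p+z)b_I-2py_I,\\
R(h)+4D\!\cdot\! b&=|K|^2-\theta^2+4\theta p+2+2r-4pz-4\,b\!\cdot\! y+2|b|^2-6p^2 .
\end{aligned}\tag{15}
$$

The field $\psi$ enters only through its derivatives, so the value of the vacuum energy has disappeared from the system.

Put $\kappa_{IJ}=K_{IJ}-\alpha\delta_{IJ}$ and $\zeta=z-\alpha$, and collect the unknowns as $U=(e^i_I,\Gamma,\kappa,p,b,\zeta,y,r)$. Equations (14) and (15) take the form

$$
e_0U=A^Ie_IU+BU+Q(U,U),\qquad G^Ie_IU+G^0U+\tilde Q(U,U)=0,\tag{16}
$$

with constant matrices and constant symmetric bilinear maps $Q,\tilde Q$. The terms with $e_IU=e_I^i\partial_iU$ are quadratic, because the frame is itself part of $U$. The linear part $e_0U=BU$ reads

$$
\begin{gathered}
e_0(e^i_I,\Gamma,b)=-\alpha\,(e^i_I,\Gamma,b),\qquad e_0(p,r)=-3\alpha\,(p,r),\qquad e_0y=-\alpha y-2\alpha b,\\
e_0\kappa_{IJ}=-3\alpha\kappa_{IJ}+\big(2\alpha p+\tfrac r2-\alpha\kappa_{LL}\big)\delta_{IJ},\qquad
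e_0\zeta=-3\alpha\zeta-\alpha\kappa_{LL}+4\alpha p+\tfrac r2 .
\end{gathered}
$$

This system is triangular, with eigenvalues $-\alpha,-3\alpha,-6\alpha$. Hence $\|e^{B\phi}\|\lesssim e^{-\gamma'\phi}$ for every $\gamma'<\alpha$.

Fix $\gamma=\alpha/2$. A *reference solution* is a smooth solution $\bar U$ of (16) on $\phi\ge0$ which is $O(e^{-\gamma\phi})$ together with each of its spatial derivatives. Its frame need not be invertible.

Every Bianchi I solution with a de Sitter future is a reference solution. Indeed, $\phi=\int\sqrt\Lambda\,dt\to\infty$, while the shear, $p$, $r$ and the frame tend to zero. Moreover $3H^2/\Lambda\to1$, and $3H\dot\chi\to1$ by (4) and l'Hôpital's rule. Thus $\bar U\to0$. Since $\bar U$ solves an ordinary differential equation with linear part $B$, it decays at the required rate.

### B. The energy estimate

Let $U$ be the solution with the given data, and put $W=U-\bar U$. We write $\|\cdot\|_m$ for the Sobolev norm of order $m$ on $\mathbb T^3$, and

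$$
\omega=e^{-\gamma\phi}+\|W\|_{C^1}.
$$

Implicit constants may depend on $\bar U$ and on the Sobolev order. Subtracting the equations for $\bar U$ gives

$$
e_0W=A^Ie_IW+BW+N,\qquad N=A^I(e_I^i-\bar e_I^i)\partial_i\bar U+2Q(\bar U,W)+Q(W,W),\tag{17}
$$

and an equation of the same form for the constraints.

For a multi-index with $|\beta|\le m$, let $X=\partial^\beta W$. Then

$$
e_0X=A^Ie_IX+F_\beta,\qquad G^Ie_IX=\tilde F_\beta .\tag{18}
$$

The standard Moser product and commutator estimates give

$$
\Big(\sum_{|\beta|\le m}\|F_\beta\|_0^2+\|\tilde F_\beta\|_0^2\Big)^{1/2}\le(L_0+c_m\omega)\|W\|_m .
$$

The constant $L_0$ comes only from $B$ and $G^0$, which commute with $\partial^\beta$. It is therefore independent of $m$ and of $\bar U$.

The matrices $A^I$ are not symmetric, but the constraints repair this. The idea is that of Fournodavlos and Smulevici for the vacuum equations in geodesic gauge [16]. Here it must also absorb the term $D_Ib_J$.

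Use the Euclidean inner product on $X$, with weight $\frac12$ on the components $\Gamma_{IJK}$. In the next three displays, the letters denote the components of $X$. Define

$$
c_J=\Gamma_{KJK}-2b_J,\qquad \vartheta=\kappa_{II}-2p .
$$

The derivative terms of (14) give

$$
\langle X,A^Ie_IX\rangle=e_I\big(-\kappa_{JK}\Gamma_{JKI}+pb_I+\zeta y_I\big)+\kappa_{IJ}\,e_Ic_J .
$$

The last term can be rewritten as

$$
\kappa_{IJ}\,e_Ic_J=e_I(\kappa_{IJ}c_J-\vartheta c_I)-c_J\,(e_I\kappa_{IJ}-e_J\vartheta)+\vartheta\,e_Ic_I .\tag{19}
$$

The derivative terms of the two constraints (15) are exactly $e_I\kappa_{IJ}-e_J\vartheta$ and $-2e_Ic_I$. By (18), the last two terms of (19) are thus bounded by a universal multiple of $|X||\tilde F_\beta|$. The remaining terms are total $e_I$ derivatives. After integration by parts they are bounded by $\|\partial_ie^i_I\|_\infty\|X\|_0^2\lesssim\omega\|X\|_0^2$.

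Summing over $\beta$, we find

$$
\frac{d}{d\phi}\|W\|_m^2\le2(L+c_m\omega)\|W\|_m^2,\tag{20}
$$

with a universal constant $L$ and new constants $c_m$. The ghost does not obstruct this estimate, since the norm is positive definite.

### C. Global existence

Estimate (20) allows exponential growth, but at a rate independent of $m$. We combine it with decay of a low norm by interpolation, a device also used in [17]. Fix an integer $s\ge5$ such that $\eta=1/(s-3)$ satisfies $\eta(L+\gamma)\le\gamma/2$. Let

$$
\varepsilon=\|W(0)\|_s,\qquad S(\phi)=\sup_{0\le\phi'\le\phi}e^{\gamma\phi'}\|W(\phi')\|_3 .
$$

As long as $S\le1$, Sobolev embedding gives $\omega\lesssim e^{-\gamma\phi}$. Then (20) implies

$$
\|W(\phi)\|_m\lesssim\|W(0)\|_m\,e^{L\phi}\qquad\text{for every }m .\tag{21}
$$

By interpolation,

$$
\|W\|_4\lesssim\|W\|_3^{1-\eta}\|W\|_s^{\eta}\lesssim S^{1-\eta}\varepsilon^\eta e^{-\gamma\phi/2}.
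$$

The frame satisfies $\|e_I^i\|_3\lesssim e^{-\gamma\phi}$, and the Sobolev space of order 3 is an algebra. Hence

$$
\|A^Ie_IW+N\|_3\lesssim e^{-\gamma\phi}\|W\|_4\lesssim S^{1-\eta}\varepsilon^\eta e^{-3\gamma\phi/2}.
$$

Duhamel's formula for (17) now gives $S\lesssim\varepsilon+S^{1-\eta}\varepsilon^\eta$, and Young's inequality gives $S\lesssim\varepsilon$. For small $\varepsilon$ this improves the assumption $S\le1$. By continuity,

$$
\|W(\phi)\|_3\lesssim\varepsilon\,e^{-\gamma\phi}\tag{22}
$$

for as long as the solution exists.

Suppose the solution ended at a finite value of $\phi$. All spatial derivatives stay bounded by (21), and all time derivatives by (14). The frame stays invertible, since $e_0\det(e^i_I)=-\theta\det(e^i_I)$. The function $r$ stays positive, and $\psi$ and $\chi$ stay smooth by integration of $p$ and $z/\Lambda$. The solution thus has smooth limiting data satisfying the constraints, and the Appendix continues it. So it exists for all $\phi\ge0$.

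### D. The late universe

Interpolating between (21) and (22) shows that every Sobolev norm of $U$ decays at any rate below $\gamma$. Inserting this in the quadratic terms of (16) improves the rate to any value below $\alpha$. In particular, $U$ is again a reference solution.

Since $\kappa$ and $p$ are integrable in $\phi$, Eqs. (14) give smooth limits

$$
\Lambda\to\Lambda_+(x)>0,\qquad e^{-2\alpha\phi}h\to h_+(x),\qquad e^{3\alpha\phi}\rho_d\to\rho_+(x)>0,\tag{23}
$$

where $h_+$ is a Riemannian metric. By (22), the total change of $\psi$ on each dust line differs from that of the reference solution by $O(\varepsilon)$.

By the Gauss and Codazzi equations, the frame components of the curvature of $\hat g$ tend to those of constant curvature $\alpha^2$. The first and second covariant derivatives of $\psi$ tend to zero in this frame. Therefore, in a $g$-orthonormal frame comoving with the dust,

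$$
R_{abcd}\to\frac{\Lambda_+(x)}3\,(g_{ac}g_{bd}-g_{ad}g_{bc}).\tag{24}
$$

For completeness, let $T$ be the tangent of a future directed causal geodesic of $g$, with affine parameter $\tau$. Let $n=\sqrt\Lambda\,e_0$ be the dust velocity and $\mathcal E=-g(T,n)$. The slices have second fundamental form $\sqrt\Lambda(K-p\,\delta)$ with respect to $g$, and the dust has acceleration $-\sqrt\Lambda\,b$. The geodesic equation gives

$$
\frac{d\phi}{d\tau}=\sqrt\Lambda\,\mathcal E,\qquad \frac{d\ln\mathcal E}{d\phi}\le|\kappa|+|p|+|b| .
$$

The last expression is integrable, so $\mathcal E$ is bounded and $\tau\to\infty$ as $\phi\to\infty$. The slices are compact, so every future inextendible causal geodesic has $\phi\to\infty$. The spacetime is future causally geodesically complete.

The action is invariant under $\phi\to-\phi$, which reverses $K$, $p$ and $z$. For a complete bounce, the whole argument therefore applies to the past as well.

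Finally, the expansion of the dust is $\sqrt\Lambda(\theta-3p)$. On a complete bounce, $\theta-3p$ has one simple zero and tends to $\pm3\alpha$. By (17) and (22), the perturbation changes this function and its $\phi$ derivative by $O(\varepsilon)$, uniformly in time. It still has exactly one zero on each dust line.

> **Result 3.** There is a universal integer $s$ with the following property. For each reference solution there is an $\varepsilon_0>0$ such that all smooth data on $\mathbb T^3$ satisfying (15), with $r>0$ and $\|U(0)-\bar U(0)\|_s<\varepsilon_0$, have a future causally geodesically complete development obeying (22)–(24). No symmetry is assumed.
>
> This applies to every Bianchi I solution of Result 1 with a de Sitter future. For a complete bounce, with any amount of shear, it applies in both time directions. The perturbed spacetime is then causally geodesically complete, and each dust line bounces exactly once.

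## VI. A transition between two inhomogeneous vacua

Result 3 gives two limiting functions $\Lambda_-(x)$ and $\Lambda_+(x)$. We now show that they need not be close to constants, and that they can be chosen independently. The construction is a rigorous form of the long-wavelength picture, in which each point follows its own homogeneous solution [18].

Let $F_\pm$ be continuous functions on $\mathbb T^3$, and let $\Lambda_0$ be a constant with

$$
0<F_+(x)<\Lambda_0<F_-(x).
$$

Fix $\mu>0$. The values $(u,u')$ at $\Lambda_0$ that give complete bounces form an open set in the plane. By Result 1, the map to the endpoints $(\Lambda_1,\Lambda_2)$ is a bijection onto $(0,\Lambda_0)\times(\Lambda_0,\infty)$.

This map is continuous. A nearby solution exists on any compact subinterval, by continuous dependence. Once $u$ is large, (7) bounds the remaining distance to its endpoint. By invariance of domain, the map is a homeomorphism.

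The pair $(F_+,F_-)$ therefore defines continuous data $(u,u')$ on the torus. Approximate them by smooth functions $(u_0(x),\nu(x))$, whose endpoints are then uniformly close to $(F_+,F_-)$.

We give the initial data in terms of the original metric $g$, with dots for normal derivatives. Take the flat spatial metric $\ell^2\delta_{ij}$, and set

$$
\Lambda=\Lambda_0,\qquad \chi=0,\qquad \dot\Lambda=-e^{-u_0},\qquad \rho_d=\mu\sqrt{\Lambda_0}\,e^{-u_0},\qquad H=-\tfrac13\nu e^{-u_0}.
$$

Let $\langle H\rangle$ be the average of $H$, and let $\Delta$ be the flat Laplacian in the coordinates $x^i$. Choose the frame components of the second fundamental form, and $\dot\chi$, as

$$
\mathcal K_{IJ}=\langle H\rangle\delta_{IJ}+3\,\partial_I\partial_J\Delta^{-1}(H-\langle H\rangle),\qquad
\dot\chi=\frac{\Lambda_0+\rho_d-\frac12(9H^2-|\mathcal K|^2)}{\dot\Lambda}.\tag{25}
$$

Then $\mathcal K_{II}=3H$ and $\partial_J\mathcal K_{IJ}=3\partial_IH$. Since $\Lambda$ and $\chi$ are constant on the slice, the momentum constraint holds. The choice of $\dot\chi$ solves the Hamiltonian constraint. The shear introduced in (25) does not change the endpoints, because it is absent from (6).

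These data have $\Gamma=b=y=0$. The scale $\ell$ enters $U(0)$ only through the frame, $e_I^i=\delta_I^i/(\ell\sqrt{\Lambda_0})$.

Let $\bar U$ solve (16) with the same data, but with the frame set to zero. All spatial derivatives then drop out. At each point $x$, $\bar U$ follows the Bianchi I complete bounce with data $(u_0(x),\nu(x))$.

These trajectories form a compact smooth family in the basin of the linearly stable point $U=0$, so they enter a small ball around it by a common time. The variational equations then show, by induction on the order, that all $x$ derivatives decay like $e^{-\gamma\phi}$. Thus $\bar U$ is a reference solution, and so is its time reverse.

Since $\|U(0)-\bar U(0)\|_s=O(1/\ell)$, Result 3 applies for large $\ell$. The limits $\Lambda_\pm$ differ from the pointwise endpoints by $O(1/\ell)$. The count of bounces in Sec. V D holds uniformly in $x$, by compactness. The new solution is itself a reference solution in both directions, so the same conclusions hold for all nearby data.

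> **Result 4.** Let $F_\pm$ be continuous positive functions on $\mathbb T^3$ with $\max F_+<\min F_-$, and let $\epsilon>0$. There is a nonempty open set of smooth constrained data whose developments are causally geodesically complete, bounce exactly once on each dust line, and satisfy
> $$\sup_x|\Lambda_\pm(x)-F_\pm(x)|<\epsilon .$$
> Openness refers to the norm $\|U\|_s+\sup|\psi|$. Time reversal gives the case $\max F_-<\min F_+$.

## VII. Discussion

The transition from a bounce to ΛCDM, found numerically in [4], is a stable property of the full diffusive theory. It tolerates any homogeneous shear and all sufficiently small inhomogeneous perturbations.

The end state is richer than the homogeneous fixed point suggests. Each comoving observer ends in de Sitter space, but the scalar curvature tends to $4\Lambda_+(x)$, which can vary by an arbitrarily large factor between observers. That a massless field freezes to a function of position is known in general relativity [12]. Here the frozen field is the cosmological constant itself, so cosmic no-hair holds only line by line.

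Two expectations of [4] must be revised. Some solutions with decaying dark energy end on the wall $\Lambda=0$ and never reach ΛCDM. Also, a flat bounce with decaying dark energy cannot provide long inflation before a matter era, whatever the integration constants.

The results have definite limits. We have not included radiation or baryons, and the classification assumes flat homogeneous slices. The size $\varepsilon_0$ of the allowed perturbations depends on the background and is not computed, so Result 3 does not cover nonlinear structure formation. We have not studied inhomogeneous perturbations near the big bang or the wall. Finally, the kinetic term $\partial_\mu\chi\,\partial^\mu\Lambda$ contains a ghost [8], and classical stability does not imply stability of the quantum vacuum.

## Appendix: Local existence

We use the theorem of Leray and Dionne [19] in the following form. Consider a system $P_Jw_J=F_J$, with an index $m_J$ for each unknown and an index $n_J$ for each equation. Assume that:

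- each $P_J$ is a scalar operator of order $m_J-n_J$;
- on the data, the $P_J$ are strictly hyperbolic with a common time direction, and the initial slice is spacelike for all of them;
- $F_J$ and the coefficients of $P_J$ depend smoothly on derivatives of $w_I$ of order at most $m_I-n_J-1$.

Then smooth data on a compact slice have a unique local smooth solution.

We apply this as Fourès-Bruhat did for dust [20]. Replace $\partial_\mu\phi$ in (2) and (3) by an independent one-form $w_\mu$, subject to

$$
w^\nu\nabla_\nu w_\mu=-\tfrac12\partial_\mu\Lambda,\qquad w^\nu\partial_\nu r=-r\,\nabla_\nu w^\nu .\tag{A1}
$$

Initially $w$ is normal to the slice and $w^2=-\Lambda$. In harmonic coordinates, $\Phi=(g,\Lambda,\chi)$ obeys wave equations whose sources depend on $\Phi,\partial\Phi,w,r$. Apply $w^\nu\partial_\nu$ to these equations, and eliminate $w^\nu\partial_\nu r$ with (A1).

The principal operator on $\Phi$ is now $(w^\nu\partial_\nu)(g^{\rho\sigma}\partial_\rho\partial_\sigma)$, which is strictly hyperbolic because $w$ is timelike. The principal operator on $w$ and $r$ is $w^\nu\partial_\nu$. The hypotheses hold with

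$$
(m_\Phi,m_w,m_r)=(3,2,1),\qquad (n_\Phi,n_w,n_r)=(0,1,0).
$$

We choose the initial second time derivatives of $\Phi$ from the original wave equations. These equations then hold everywhere, since their residuals are constant along $w$.

By (A1), $w^\nu\partial_\nu(w^2+\Lambda)=0$, so $w^2=-\Lambda$. It follows that the Lie derivative of the one-form $w$ along $w$ is $-d\Lambda$. Define $\phi$ by $w^\nu\partial_\nu\phi=-\Lambda$, with $\phi=0$ initially. Then $d\phi$ has the same Lie derivative and the same initial value as $w$, so $w=d\phi$.

The stress tensor corresponding to (3) has divergence

$$
r\,w^\mu\nabla_\mu w_\nu-(1+\Box\chi)\,\partial_\nu\Lambda=0 .
$$

The Bianchi identity and the constraints therefore propagate the harmonic gauge in the usual way. This gives a local solution of (2) and (3), unique up to diffeomorphism. Transporting the coordinates and the frame along the dust lines puts it in the gauge of Sec. V.
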